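\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Open Problem}
\newtheorem*{definition*}{Definition}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\conv}{conv}

\title{The minimum number of peeling sequences\\ has base linear in the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A peeling sequence of a finite point set is an order in which its points can be deleted if only vertices of the current convex hull may be taken. Let $g_d(n)$ be the least number of peeling sequences of $n$ points in general position in $\R^d$. The elementary lower bound on $g_d(n)$ is exponential in $n$ with base $d+1$, and Simon proved an upper bound with base $d^{2+o(1)}$. We show that $g_d(n)\le (Cd)^n$ for an absolute constant $C$. This determines $g_d(n)^{1/n}$ up to a constant factor for all $n$ and $d$. A bound of the same form holds for all subsets of positive density of our example at once. It follows that for every $\epsilon>0$ there is a set of $O_\epsilon(d)$ points in general position in $\R^d$, no $\epsilon$-fraction of which is in convex position. The example consists of $O(d)$ tiny blocks that defend one another along the arcs of expander graphs.
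\end{abstract}

\section{Introduction}

Let $P$ be an $n$-element subset of $\R^d$ in general position, meaning that any $d+1$ or fewer of its points are affinely independent. An ordering $(p_1,\dots,p_n)$ of $P$ is a \emph{peeling sequence} if every $p_i$ is a vertex of $\conv\{p_i,\dots,p_n\}$. In convex position all $n!$ orderings qualify, so a set with few peeling sequences is far from convex position in a quantitative sense. The problem is to decide how far it can be.

\begin{definition*}
We write $g_d(P)$ for the number of peeling sequences of $P$, and $g_d(n)$ for the smallest value of $g_d(P)$ among sets of $n$ points in general position in $\R^d$.
\end{definition*}

Dumitrescu~\cite{D} raised the problem in the plane. While more than $d$ points remain, their convex hull has at least $d+1$ vertices, so
\begin{equation}\label{eq:lower}
g_d(n)\ge d!\,(d+1)^{n-d}\qquad(n\ge d).
\end{equation}
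Dumitrescu and T\'oth~\cite{DT} found the first exponential upper bound, $g_d(n)\le (d+1)^{(d+1)^2n}$. For $d\ge3$, Simon~\cite{S1} lowered the base to $(d+m)^{(d+2m-1)/m}$, where $m$ is any positive integer. The best choice of $m$ gives $d^{2+o(1)}$. This placed the base somewhere between linear and roughly quadratic in $d$. Our main result is that it is linear.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that $g_d(n)\le (Cd)^n$ for all positive integers $d$ and $n$. Consequently,
\[
e^{-1}\min\{n,d\}\ \le\ g_d(n)^{1/n}\ \le\ C\min\{n,d\}.
\]
\end{theorem}

The upper bound is the case $Q=S_n$ of the following hereditary statement. All logarithms have base $2$.

\begin{theorem}\label{thm:her}
There is an absolute constant $c$ with the following property. For all positive integers $d$ and $n$ there is a set $S_n$ of $n$ points in general position in $\R^d$ such that every nonempty $Q\subseteq S_n$ satisfies
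\[
g_d(Q)\le\Bigl(d\cdot 2^{\,c\log^5(2n/|Q|)}\Bigr)^{|Q|}.
\]
\end{theorem}

Theorem~\ref{thm:her} also controls two older measures of convexity. Recall that the \emph{convex layers} of a set are obtained by repeatedly deleting all vertices of the convex hull at once.

\begin{corollary}\label{cor:layers}
For every $0<\epsilon\le1$ there is a number $A=A(\epsilon)$, independent of $d$ and $n$, such that every subset of $S_n$ with at least $\epsilon n$ points has at least $n/(Ad)$ convex layers. In particular, if $n>Ad$, then no such subset is in convex position.
\end{corollary}

Both parts are optimal apart from the value of $A$. In general position, $n$ points have at most $\lceil n/(d+1)\rceil$ layers, and any $d+1$ of them are in convex position.

In the constructions of \cite{DT,S1}, tiny needle-shaped copies of a smaller example point at a common centre. While the centre is inside the convex hull, only the tip of each needle can be deleted. However, the centre can be exposed by deleting at most half of the needles. The other needles are then peeled recursively, and the choice among at least $d+1$ needles is paid for again. This is the source of the second factor $d$ in Simon's bound.

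Our set consists of at most $2(d+1)$ tiny blocks, which defend one another and have no common centre. Each block is flattened along an increasing sequence of flats, where the dimension of the $\ell$-th flat is bounded in terms of $\ell$ alone. The $\ell$-th flat of a block contains the $(\ell-1)$-st flats of its neighbours in an expander. A supporting hyperplane that contains the $\ell$-th flat of one block is then typically forced to contain the $\ell$-th flats of its neighbours, and of their neighbours, until it contains more points than a hyperplane can. As a result, most blocks behave as if they lived in a space of bounded dimension. A deletion costs a factor $O(d)$ for the choice of the block, and on average only a factor $O(1)$ inside the block.

\smallskip
\textbf{Related work.} In the plane, the base $12.29$ of \cite{DT} was lowered to $9.78$ by Simon~\cite{S2}, to $8+o(1)$ by Hisatsuga, Johnston and Miyazaki~\cite{HJM}, and to $6.57$ by Simon~\cite{S3}. For fixed $d$, K\'arolyi and Valtr~\cite{KV} constructed $n$-point sets with only $O(\log^{d-1}n)$ points in convex position. That estimate gives no information when $n$ is proportional to $d$, which is the range where the last part of Corollary~\ref{cor:layers} is of interest.

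Several of our ingredients are borrowed. Inside a block we use the recursive needles of \cite{DT}, with directions spread evenly among halfspaces, as Simon~\cite{S1} arranged by means of Gale's theorem~\cite{G}. Recording only the block of each deleted point is the simplified peeling sequence of \cite{DT}. Our encoding argument is related to the prefix-tree counting of \cite{HJM,S3}. Rapidly decreasing scales, combined with coordinate projections, are familiar from \cite{H,KV}. The connectivity property of expanders in Lemma~\ref{lem:graph} is standard; compare \cite{AC}. The new ingredient is the mutual defence of the blocks, proved in Lemma~\ref{lem:defence}.

Section~2 contains the facts about surrounding a point that we need. Section~3 constructs first a single block and then the set $S_n$. Section~4 proves Theorem~\ref{thm:her} and deduces Theorem~\ref{thm:main} and Corollary~\ref{cor:layers}. Section~5 lists what remains open.

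\section{Surrounding a point}

\begin{definition*}
A finite set $Y\subset\R^m$ \emph{surrounds} a point $y\in\R^m$ if $y$ lies in the interior of $\conv Y$, the interior being taken in $\R^m$.
\end{definition*}

We use two standard facts.

\begin{observation}\label{obs}
\begin{itemize}
\item[a)] The set $Y$ fails to surround $y$ if and only if some non-constant affine function vanishes at $y$ and is nonnegative on $Y$. In particular, multiplying the points of $Y$ by positive numbers does not affect whether $Y$ surrounds the origin.
\item[b)] If $Y$ surrounds $y$, then this remains true after any sufficiently small displacement of $y$ and of the points of $Y$.
\end{itemize}
\end{observation}

For $\ell\ge1$ put
\[
m_\ell=2^{\ell^2+1},\qquad E_\ell=\R^{m_1}\times\dots\times\R^{m_\ell}.
\]
Choose $2m_\ell$ vectors in $\R^{m_\ell}$, any $m_\ell$ of which are linearly independent. Let $U_\ell$ consist of these vectors and their negatives, so that $|U_\ell|=4m_\ell=2^{\ell^2+3}$.

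\begin{lemma}\label{lem:stars}
Let $U$ be either $U_\ell\subset\R^{m_\ell}$ or $U_1\times\dots\times U_\ell\subset E_\ell$. A subset of $U$ that does not surround the origin has at most $\frac34|U|$ elements.
\end{lemma}

\begin{proof}
A nonzero linear function on $\R^{m_i}$ takes any given value on at most half of $U_i$. Indeed, it takes the value $0$ on at most $2(m_i-1)$ vectors, and any other value on at most one vector from each antipodal pair.

Now let $\phi$ be a nonzero linear function on the space containing $U$. Then $\phi$ vanishes on at most half of $U$. For the product, this follows by choosing a component on which $\phi$ depends and fixing all the others. Since $U=-U$, the function $\phi$ is negative on at least a quarter of $U$. The lemma follows from Observation~\ref{obs}a).
\end{proof}

\section{The Construction}

If $n<256(d+1)$, then every $n$-point set in general position satisfies Theorem~\ref{thm:her} with $c=9$, because $|Q|!\le n^{|Q|}\le(512d)^{|Q|}$. From now on, assume that $n\ge256(d+1)$. Let $K=2^k$ be the largest power of two not exceeding $n/(d+1)$, and let $N=\lceil n/K\rceil$. Then
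\begin{equation}\label{eq:NK}
k\ge8,\qquad d+1\le N\le 2(d+1),\qquad n\le NK\le 2n.
\end{equation}
We will build $N$ blocks of $K$ points each. They all come from one model, which does not depend on $d$.

\subsection{Constructing the Block}

Put $H_\ell=\lfloor k/(8\ell^4)\rfloor$, and let $T$ be the largest $\ell$ with $H_\ell\ge1$. Then $1\le T\le k$, and
\begin{equation}\label{eq:k}
k<8\ell^4(H_\ell+1)\qquad\text{for every }\ell\ge1.
\end{equation}
The model lives in $E_T$. We write $y^{(\ell)}\in\R^{m_\ell}$ for the $\ell$-th component of a vector $y$, and $\pi_\ell y=(y^{(1)},\dots,y^{(\ell)})\in E_\ell$ for its first $\ell$ components.

The points of the model are labelled by $\Omega=\{0,1\}^k$. For every pair $(h,\ell)$ with $1\le h\le H_\ell$, reserve a separate group of $\ell^2+3$ of the $k$ bits. There is room for this, since
\[
\sum_\ell H_\ell(\ell^2+3)\le\frac k2\sum_\ell\ell^{-2}<k.
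\]
For $\omega\in\Omega$, read the bits in the group of $(h,\ell)$ as the name of a vector $u_{h,\ell}(\omega)\in U_\ell$. If $\omega$ is uniformly random, these vectors are independent and uniformly distributed. Set $u_{h,\ell}(\omega)=0$ for $h>H_\ell$, and let
\[
u_h(\omega)=(u_{h,1}(\omega),\dots,u_{h,T}(\omega))\in E_T.
\]

We define maps $x_h:\Omega\to E_T$ for $h=H_1+1,H_1,\dots,1$, in this order, so that each $\pi_1x_h$ is injective. The first of them is arbitrary subject to this condition. Given $x_{h+1}$, choose an affine function $r_h:E_1\to\R$ for which the numbers $\rho_h(\omega)=r_h(\pi_1x_{h+1}(\omega))$ are positive and distinct, and put
\[
x_h(\omega)=\rho_h(\omega)\,u_h(\omega)+\eta_h\,x_{h+1}(\omega).
\]
Thus $x_h(\omega)$ lies near the ray with direction $u_h(\omega)$. The number $\eta_h>0$ is chosen to satisfy three conditions.
\begin{itemize}
\item[(B1)] The map $\pi_1x_h$ is injective.
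\item[(B2)] For all $\ell\le T$ and $\omega\in\Omega$, the affine map $y\mapsto r_h(\pi_1y)\,\pi_\ell u_h(\omega)+\eta_hy$ of $E_\ell$ is invertible.
\item[(B3)] Consider the statements ``$\pi_\ell x_h(Z)$ surrounds $\pi_\ell x_h(\omega)$'' and ``$x_h^{(\ell)}(Z)$ surrounds the origin'', for $\ell\le T$, $Z\subseteq\Omega$ and $\omega\in\Omega$. Each of them that would be true with $\eta_h=0$ is true.
\end{itemize}
Condition (B1) excludes finitely many values of $\eta_h$, because $\pi_1x_{h+1}$ is injective. So does (B2), because each determinant is a monic polynomial in $\eta_h$. Condition (B3) holds for all small $\eta_h$ by Observation~\ref{obs}b).

The model block is the map $x=x_1$. We need two properties of it. The first is that a large subset surrounds the origin in almost every component.

\begin{lemma}\label{lem:windows}
Let $Z\subseteq\Omega$. If there are $s$ indices $\ell\le T$ for which $x^{(\ell)}(Z)$ does not surround the origin, then $|Z|\le(3/4)^sK$.
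\end{lemma}

\begin{proof}
For each such $\ell$, the set $u_{1,\ell}(Z)$ does not surround the origin either, by (B3) and Observation~\ref{obs}a). By Lemma~\ref{lem:stars} it contains at most three quarters of $U_\ell$. The bound follows from the independence of the vectors $u_{1,\ell}$.
\end{proof}

The second property is that all the projections $\pi_\ell x$ can be peeled in few ways.

\begin{definition*}[Loose ordering]
For $\ell\le T$, an ordering of a set $Z\subseteq\Omega$ is \emph{$\ell$-loose} if, after applying $\pi_\ell x$, no term is surrounded by the later terms. By convention, every ordering is $(T+1)$-loose.
\end{definition*}

\begin{lemma}\label{lem:loose}
Let $1\le\ell\le T+1$, let $Z\subseteq\Omega$, and let $s\ge1$ be an integer. The logarithm of the number of $\ell$-loose orderings of $Z$ is at most
\[
9\ell^4\bigl(s|Z|+4(3/4)^sK\bigr).
\]
\end{lemma}

\begin{proof}
If $\ell=T+1$, then $\log|Z|!\le k|Z|\le8\ell^4|Z|$ by \eqref{eq:k}. So let $\ell\le T$.

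For $0\le h\le H_\ell$, an \emph{$h$-class} is a maximal subset of $\Omega$ on which $\pi_\ell u_1,\dots,\pi_\ell u_h$ are constant. The only $0$-class is $\Omega$. All $h$-classes have the same size, and every $(h-1)$-class splits into $h$-classes indexed by $U_1\times\dots\times U_\ell$.

Fix an $\ell$-loose ordering of $Z$. For a term $\omega$, let $Y_h(\omega)$ consist of $\omega$ and the later terms in its $(h-1)$-class. The \emph{depth} of $\omega$ is the least $h\in\{1,\dots,H_\ell\}$ such that $\pi_\ell u_h(Y_h(\omega))$ surrounds the origin. If there is no such $h$, the depth is $H_\ell+1$.

\smallskip
\emph{Few terms are deep.} We claim that for $0\le h\le H_\ell$, at most a $(3/4)^h$ fraction of the $h$-classes contain a term of depth greater than $h$. This is trivial for $h=0$. For $h\ge1$, consider an $(h-1)$-class that contains such terms, and let $\omega$ be the first of them. They all belong to $Y_h(\omega)$, and $\pi_\ell u_h(Y_h(\omega))$ does not surround the origin. By Lemma~\ref{lem:stars}, they meet at most three quarters of the $h$-classes inside this $(h-1)$-class. The claim follows by induction.

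Hence, for every $h\ge0$, at most $(3/4)^hK$ terms have depth greater than $h$. The sum of all depths is therefore at most
\begin{equation}\label{eq:depths}
\sum_{h\ge0}\min\{|Z|,(3/4)^hK\}\le s|Z|+4(3/4)^sK.
\end{equation}

\emph{A term $\omega$ of depth $h\le H_\ell$ has a larger value of $\rho_h$ than all later terms in its $h$-class.} Suppose that a later term $z$ in this class has $\rho_h(z)>\rho_h(\omega)$. Let $Y=Y_h(\omega)\setminus\{\omega\}$. Since $z\in Y$ and $\pi_\ell u_h(z)=\pi_\ell u_h(\omega)$, the set $\pi_\ell u_h(Y)$ still surrounds the origin. So do the points
\[
\rho_h(y)\,\pi_\ell u_h(y),\qquad y\in Y.
\]
These points also surround $\rho_h(\omega)\,\pi_\ell u_h(\omega)$, because it lies strictly between the origin and the point belonging to $z$. By (B3), $\pi_\ell x_h(Y)$ surrounds $\pi_\ell x_h(\omega)$.

For each $i<h$, the vector $\pi_\ell u_i$ is constant on $Y_h(\omega)$. On this set, therefore, $\pi_\ell x_i$ is obtained from $\pi_\ell x_{i+1}$ by a single affine map, which is invertible by (B2). Applying these maps for $i=h-1,\dots,1$ shows that $\pi_\ell x(Y)$ surrounds $\pi_\ell x(\omega)$. This contradicts looseness.

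\smallskip
\emph{Encoding.} For each term $\omega$ in turn, write its depth $h$ in unary, as $h-1$ ones followed by a zero. If $h\le H_\ell$, append the name of its $h$-class, which takes $h\sum_{i\le\ell}(i^2+3)\le4\ell^3h$ bits. If $h=H_\ell+1$, append $\omega$ itself, which takes $k<8\ell^4h$ bits. A term of depth $h$ thus takes at most $9\ell^4h$ bits.

Knowing $Z$, we can recover the ordering by reading this string from the left. At each step the next term is either written out, or it is the unused element of $Z$ with the largest $\rho_h$ in the named class. Decoding stops after $|Z|$ terms, so the strings may be padded to a common length. The lemma now follows from \eqref{eq:depths}.
\end{proof}

\subsection{Constructing $S_n$}

The blocks are indexed by $[N]=\{1,\dots,N\}$ and are linked by the following directed graphs, in which loops are allowed. Put $\alpha_\ell=2^{(1-\ell)/2}$.

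\begin{lemma}\label{lem:graph}
For every $\ell\ge1$ there is a directed graph $\Gamma_\ell$ on $[N]$, with all out-degrees at most $2^\ell$, that has the following property. Every $J\subseteq[N]$ with $|J|\ge3\alpha_\ell N$ contains a set $V$ such that $|V|\ge\alpha_\ell N$, the subgraph induced by $V$ is strongly connected, and fewer than $\alpha_\ell N$ vertices of $\Gamma_\ell$ have no arc into $V$.
\end{lemma}

\begin{proof}
Let each vertex choose $2^\ell$ out-neighbours independently and uniformly at random. For given $X,Y\subseteq[N]$ of size at least $\alpha_\ell N$, the probability that no arc goes from $X$ to $Y$ is at most $\exp(-\alpha_\ell^2\,2^\ell N)=e^{-2N}$. There are at most $4^N<e^{2N}$ such pairs. So we can fix a graph $\Gamma_\ell$ that has an arc from $X$ to $Y$ for every one of them.

List the strongly connected components of the subgraph induced by $J$ so that no arc goes from a later component to an earlier one. Suppose that all of them have fewer than $\alpha_\ell N$ vertices. Then the union $Y$ of some initial segment of the list satisfies $\alpha_\ell N\le|Y|<2\alpha_\ell N$. The set $X=J\setminus Y$ has more than $\alpha_\ell N$ vertices and sends no arc to $Y$, a contradiction. Hence some component $V$ has at least $\alpha_\ell N$ vertices. The last assertion follows by taking $Y=V$ in the defining property of $\Gamma_\ell$.
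\end{proof}

Choose distinct points $b_{j,r}\in\R^d$, for $j\in[N]$ and $0\le r\le2^T$, that together are in general position. We call them \emph{anchors}. Block $j$ will be placed near $b_j=b_{j,0}$.

For each $j$ we define lists of anchors $W_{j,0},\dots,W_{j,T}$, by induction on the second index. The list $W_{j,0}$ consists of $b_j$ alone. For $\ell\ge1$, the list $W_{j,\ell}$ contains
\begin{itemize}
\item[(W1)] the anchors $b_{j,1},\dots,b_{j,2^\ell}$, and
\item[(W2)] all entries of $W_{i,0},\dots,W_{i,\ell-1}$, for every arc $j\to i$ of $\Gamma_\ell$.
\end{itemize}
It is padded with repeated entries to length exactly $m_\ell$. This is possible because
\[
2^\ell(2+m_1+\dots+m_{\ell-1})\le m_\ell.
\]
Indeed, both sides equal $4$ for $\ell=1$, and for $\ell\ge2$ the left side is at most $2^{\ell+1}m_{\ell-1}=2^{\ell^2-\ell+3}$.

Write $W_{j,\ell}=(w_{j,\ell,1},\dots,w_{j,\ell,m_\ell})$. For a label $(j,\omega)\in[N]\times\Omega$, put $p_0(j,\omega)=b_j$, and for $\ell=1,\dots,T$ put
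\begin{equation}\label{eq:points}
p_\ell(j,\omega)=p_{\ell-1}(j,\omega)+\varepsilon_\ell\sum_{r=1}^{m_\ell}x^{(\ell)}(\omega)_r\,(w_{j,\ell,r}-b_j),
\end{equation}
where $x^{(\ell)}(\omega)_r$ is the $r$-th coordinate of $x^{(\ell)}(\omega)$. The numbers $\varepsilon_1,\dots,\varepsilon_T>0$ are chosen in this order, each so small that passing from $p_{\ell-1}$ to $p_\ell$ preserves surrounding. That is, if $p_{\ell-1}(R)$ surrounds $p_{\ell-1}(j,\omega)$ for a set of labels $R$, then $p_\ell(R)$ surrounds $p_\ell(j,\omega)$. Observation~\ref{obs}b) makes this possible.

Finally, perturb the points $p_T(j,\omega)$ to distinct points $p(j,\omega)$ in general position, again preserving surrounding. Then, for every $\ell\le T$, every set of labels $R$ and every label $(j,\omega)$,
\begin{equation}\label{eq:persist}
p_\ell(R)\text{ surrounds }p_\ell(j,\omega)\quad\Longrightarrow\quad p(R)\text{ surrounds }p(j,\omega).
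\end{equation}
The points $p(j,\omega)$ with a fixed $j$ form \emph{block} $j$. We let $S_n$ be any $n$ of the $NK$ points, and we identify points with their labels.

\section{Proof of the upper bound}

For $R\subseteq[N]\times\Omega$ write $R_j=\{\omega:(j,\omega)\in R\}$. One should think of $R$ as the set of points that have not yet been deleted.

\begin{definition*}[Defended block]
Let $1\le\ell\le T$. Block $j$ is \emph{$\ell$-defended} by $R$ if the zero function is the only affine function on $\R^d$ that is nonnegative on $p_\ell(R)$ and vanishes on $W_{j,0},\dots,W_{j,\ell}$.
\end{definition*}

A block that is $\ell$-defended by $R$ is also $\ell$-defended by every superset of $R$. The next lemma says that, whatever $d$ is, such a block allows only the deletions that its model allows in $E_\ell$.

\begin{lemma}\label{lem:reduce}
Suppose that block $j$ is $\ell$-defended by $R$, and that $\pi_\ell x(R_j)$ surrounds $\pi_\ell x(\omega)$. Then $p(R)$ surrounds $p(j,\omega)$.
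\end{lemma}

\begin{proof}
By \eqref{eq:persist}, it suffices to show that $p_\ell(R)$ surrounds $p_\ell(j,\omega)$. If it does not, some non-constant affine function $f$ is nonnegative on $p_\ell(R)$ and vanishes at $p_\ell(j,\omega)$. Define an affine function on $E_\ell$ by
\[
F(y)=f(b_j)+\sum_{i=1}^{\ell}\varepsilon_i\sum_{r=1}^{m_i}y^{(i)}_r\bigl(f(w_{j,i,r})-f(b_j)\bigr).
\]
By \eqref{eq:points}, $F(\pi_\ell x(z))=f(p_\ell(j,z))$ for all $z\in\Omega$. So $F$ vanishes at $\pi_\ell x(\omega)$ and is nonnegative on a set that surrounds this point. By Observation~\ref{obs}a), $F$ is identically zero. Comparing coefficients shows that $f$ vanishes on $W_{j,0},\dots,W_{j,\ell}$. Since block $j$ is $\ell$-defended, $f=0$, a contradiction.
\end{proof}

The following lemma is the core of the proof. Its bound on $\ell$ depends only on the density of $R$.

\begin{lemma}\label{lem:defence}
Let $t\ge1$ be an integer with $20t\le T$, and let $|R|\ge2^{-t}NK$. Then there is an $\ell\le20t$ such that all but at most $2^{-t}N$ blocks are $\ell$-defended by $R$.
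\end{lemma}

\begin{proof}
Call block $i$ \emph{heavy} if $|R_i|\ge2^{-t-1}K$. The other blocks together contain at most $2^{-t-1}NK$ elements of $R$, so there are at least $2^{-t-1}N$ heavy blocks.

We have $(3/4)^{5t}<4^{-t}\le2^{-t-1}$. By Lemma~\ref{lem:windows}, for a heavy block $i$ there are fewer than $5t$ indices $\ell$ such that $x^{(\ell)}(R_i)$ fails to surround the origin. Averaging over the $10t$ indices in the range $10t<\ell\le20t$, we find one for which the set
\[
J=\{i\in[N]: x^{(\ell)}(R_i)\text{ surrounds the origin}\}
\]
contains at least half of the heavy blocks. Since $\alpha_\ell\le2^{-5t}$,
\[
|J|\ge2^{-t-2}N\ge3\alpha_\ell N.
\]
Let $V\subseteq J$ be given by Lemma~\ref{lem:graph}. Fewer than $\alpha_\ell N\le2^{-t}N$ vertices have no arc into $V$. It remains to show that every block $j$ with an arc into $V$ is $\ell$-defended.

Let $f$ be an affine function that is nonnegative on $p_\ell(R)$. Say that $f$ \emph{annihilates} block $i$ if it vanishes on $W_{i,0},\dots,W_{i,\ell}$. Suppose that $f$ annihilates a block $i'$, and that $i'\to i$ is an arc of $\Gamma_\ell$ with $i\in J$. We claim that $f$ annihilates $i$ as well. By (W2), $f$ vanishes on $W_{i,0},\dots,W_{i,\ell-1}$, and in particular at $b_i$. Therefore \eqref{eq:points} gives
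\[
0\le f(p_\ell(i,\omega))=\varepsilon_\ell\sum_{r=1}^{m_\ell}x^{(\ell)}(\omega)_r\,f(w_{i,\ell,r})\qquad\text{for all }\omega\in R_i.
\]
The right side is a linear function of $x^{(\ell)}(\omega)$, and $x^{(\ell)}(R_i)$ surrounds the origin. Hence all coefficients $f(w_{i,\ell,r})$ are zero, which proves the claim.

Now let $f$ annihilate a block $j$ that has an arc into $V$. By the claim, $f$ annihilates one block of $V$. Since $V$ is strongly connected, it then annihilates all of them. By (W1), $f$ vanishes on at least
\[
2^\ell|V|\ge2^\ell\alpha_\ell N\ge N\ge d+1
\]
distinct anchors. The anchors are in general position, so $f=0$.
\end{proof}

Consider now a peeling sequence of a set $Q\subseteq S_n$.

\begin{definition*}[Level]
Let $(j,\omega)\in Q$, and let $R$ be the set of points that come after it in the sequence. The \emph{level} of $(j,\omega)$ is the least $\ell\in\{1,\dots,T\}$ such that $\pi_\ell x(R_j)$ does not surround $\pi_\ell x(\omega)$. If there is no such $\ell$, the level is $T+1$.
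\end{definition*}

\begin{lemma}\label{lem:levels}
For every integer $t\ge1$, at most $2^{1-t}NK$ points have level greater than $20t$.
\end{lemma}

\begin{proof}
If $20t>T$, there are no such points. Otherwise $t\le k$, so $2^{-t}NK$ is an integer, and we may assume that it is smaller than $|Q|$. Let $R$ consist of the last $2^{-t}NK$ points of the sequence, and take $\ell\le20t$ from Lemma~\ref{lem:defence}. At most $2^{1-t}NK$ points lie in $R$ or in a block that is not $\ell$-defended by $R$.

Let $(j,\omega)$ be any other point of $Q$, and let $R'\supseteq R$ be the set of points that come after it. Block $j$ is $\ell$-defended by $R'$. The set $p(R')$ does not surround $p(j,\omega)$, because this point is a vertex of the convex hull when it is deleted. By Lemma~\ref{lem:reduce}, $\pi_\ell x(R'_j)$ does not surround $\pi_\ell x(\omega)$. So the level of $(j,\omega)$ is at most $\ell$.
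\end{proof}

We are ready to count.

\begin{proof}[Proof of Theorem~\ref{thm:her}]
All implied constants in this proof are absolute. Let $q=|Q|$ and $a=\lceil\log(2n/q)\rceil$. Then $1\le a\le2\log(2n/q)$, and $2^{-a}NK\le q$ by \eqref{eq:NK}.

For a peeling sequence of $Q$, let $q_\ell$ be the number of points of level $\ell$. By Lemma~\ref{lem:levels},
\begin{equation}\label{eq:moment}
\sum_\ell\ell^5q_\ell\le(20a)^5q+\sum_{t\ge a}(20t+20)^5\,2^{1-t}NK=O(a^5q).
\end{equation}
Let $Z_{j,\ell}$ be the set of those $\omega$ for which $(j,\omega)$ is a point of $Q$ of level $\ell$. The peeling sequence is determined by the following data:
\begin{itemize}
\item[(i)] for each step, the block of the point deleted in that step;
\item[(ii)] for each step, the level of the point deleted in that step;
\item[(iii)] for each point of $Q$, its level, or equivalently the sets $Z_{j,\ell}$;
\item[(iv)] for each $j$ and $\ell$, the order in which the elements of $Z_{j,\ell}$ are deleted.
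\end{itemize}
Indeed, (i) and (ii) tell us from which set $Z_{j,\ell}$ the next point comes, and (iii) and (iv) tell us which element of that set it is.

There are at most $N^q\le(4d)^q$ possibilities for (i).

Each of (ii) and (iii) is a list of $q$ positive integers, whose sum is $O(a^5q)$ by \eqref{eq:moment}. The number of lists of $q$ positive integers with sum at most an integer $M$ is $\binom Mq\le2^M$. So there are $2^{O(a^5q)}$ possibilities for (ii) and (iii) together.

Now fix data (iii) that arise from some peeling sequence. The order of $Z_{j,\ell}$ in (iv) is $\ell$-loose. This is automatic for $\ell=T+1$. For $\ell\le T$ it follows from the definition of level, since the later elements of $Z_{j,\ell}$ are among the later points of block $j$. Apply Lemma~\ref{lem:loose} with $s=3(a+\ell)$, so that $(3/4)^s\le2^{-a-\ell}$, and sum over $j$ and $\ell$. The logarithm of the number of possibilities for (iv) is at most
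\[
27\sum_\ell\ell^4(a+\ell)q_\ell+36\cdot2^{-a}NK\sum_\ell\ell^42^{-\ell}.
\]
The first term is $O(a^5q)$ by \eqref{eq:moment}, because $\ell^4(a+\ell)\le a^5+2\ell^5$. The second term is $O(q)$.

Altogether, $g_d(Q)\le(4d)^q\,2^{O(a^5q)}$. As $1\le a\le2\log(2n/q)$, this is the required bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:her} with $Q=S_n$ gives $g_d(n)\le(2^cd)^n$. We also have $g_d(n)\le n!\le n^n$, so both upper bounds hold with $C=2^c$. If $n\le d$, then $g_d(n)=n!\ge(n/e)^n$. If $n\ge d$, then \eqref{eq:lower} gives $g_d(n)\ge(d/e)^n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:layers}]
Let $Q\subseteq S_n$ have $q\ge\epsilon n$ points, and let its convex layers have sizes $n_1,\dots,n_L$. Deleting the layers one after another, each in an arbitrary order, produces a peeling sequence. By the convexity of $y\log y$,
\[
g_d(Q)\ge\prod_{i=1}^Ln_i!\ge\prod_{i=1}^L\Bigl(\frac{n_i}{e}\Bigr)^{n_i}\ge\Bigl(\frac q{eL}\Bigr)^q.
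\]
Comparison with Theorem~\ref{thm:her} gives $q/(eL)\le d\cdot2^{c\log^5(2/\epsilon)}$. Hence $L\ge n/(Ad)$, where $A=(e/\epsilon)\,2^{c\log^5(2/\epsilon)}$. If $n>Ad$, then $L>1$, so $Q$ is not in convex position.
\end{proof}

\section{Concluding Remarks}

We have not optimised the constants. The value of $C$ given by the proof is enormous, so Theorem~\ref{thm:main} improves on the bound of \cite{S1} only for very large $d$, and it says nothing new in the plane.

We have also left the lower bound \eqref{eq:lower} as it is. Simon~\cite{S1} conjectured that its base $d+1$ can be increased in every dimension $d\ge2$. Theorem~\ref{thm:main} shows that any such gain is limited to a constant factor. What remains of the high-dimensional problem is to find this factor.

\begin{problem}
Let $\gamma_d=\limsup_{n\to\infty}g_d(n)^{1/n}$. Does the bounded sequence $\gamma_d/d$ converge? Is its lower limit greater than $1$?
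\end{problem}

The factor in Theorem~\ref{thm:her} that depends on the density of $Q$ cannot be replaced by a constant. By the Erd\H{o}s--Szekeres theorem~\cite{ES}, for fixed $d$ the sets $S_n$ contain arbitrarily large subsets $Q$ in convex position, and these have $g_d(Q)=|Q|!$. We see no reason, however, for the fifth power of the logarithm to be the right dependence.

\begin{problem}
How slowly can $A(\epsilon)$ grow as $\epsilon\to0$, if for all $d$ and all $n>A(\epsilon)d$ there is to be a set of $n$ points in general position in $\R^d$ with no $\epsilon n$ points in convex position? In particular, can $A(\epsilon)$ be polynomial in $1/\epsilon$?
\end{problem}

\end{document}
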